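\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\conf}{Conf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Configurations and simplicial groups]{Configuration spaces of a punctured surface via simplicial groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $U$ be the complement of a nonempty finite set in a closed connected
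oriented surface, and let $\pi$ be the fundamental group of its one point
compactification. A theorem of Looijenga and Stavrou says that a mapping
class which is trivial on $\pi/\pi^{(k+1)}$ is trivial on
$H^k(\conf_n(U);\ZZ)$. We give a short proof in which the only configurations
that are ever inspected lie on circles. It consists of a pigeonhole argument
and a lifting lemma for surface groups. The same argument recovers their
description of the lowest Borel--Moore homology group of a configuration
space and their counterexample to a conjecture of Bianchi--Miller--Wilson.
\end{abstract}
\maketitle

\section{Introduction}
Let $(Y,*)$ be a pointed space and fix $n\ge 1$. Write $D_n(Y)\subset Y^n$ for
the set of tuples in which two entries coincide or some entry is $*$. The
homology of the pair $(Y^n,D_n(Y))$ is a functor on the pointed homotopy
category. As in \cite{LS}, we are interested in the case where $Y$ is the one
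point compactification $U^*$ of a space $U$ and is a finite complex with sole
vertex $*$. Then
\[
H_i(Y^n,D_n(Y))=H_i^{cl}(\conf_n(U)),
\]
the closed support (Borel--Moore) homology of the space of $n$ distinct
numbered points in $U$. We put $\pi_U:=\pi_1(U^*,*)$. Everything will be
deduced from one example.

\begin{example}\label{ex:basic}
Let $F$ be a free group with a given basis, and let $W$ be the wedge of one
circle for each basis element. The components of $W^n\ssm D_n(W)$ are open
$n$-cells: a component records which circle each point is on, and in which
order the points on a circle appear. So the homology of $(W^n,D_n(W))$ is
concentrated in degree $n$, where it is free abelian on these \emph{cells}.
Call this group $T(F)$. Pointed homotopy classes of maps between wedges of
circles are homomorphisms of free groups, so $T$ is a functor on free groups.

Suppose that $p_t\colon F\to F$ kills a basis element $t$ and fixes the
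others. It is realized by collapsing the circle $t$. Hence $T(p_t)$ kills the
cells with a point on $t$ and fixes the remaining cells.
\end{example}

Now let $U^*$ be obtained from $W$ by attaching one $2$-cell along
$\zeta\in F$. Let $R=R_0$ be the normal closure of $\zeta$, so that
$\pi_U=F/R$, and put $R_{j+1}:=(R_j,F)$. From the fact that $n$ points cannot
occupy $n+1$ circles we shall derive:

\begin{proposition}\label{prop:onecell}
Let $\psi$ be an endomorphism of $F$ which induces the identity on
$\ZZ F/I_F^{k+1}$ and satisfies $\psi(\zeta)\in\zeta R_{k+1}$. Then the
self-map of $W$ given by $\psi$ has an extension to $U^*$ that acts trivially
on $H^{cl}_{2n-k}(\conf_n(U))$.
\end{proposition}

For a surface we show that every mapping class in the $k$th Johnson group
comes from such a $\psi$. This gives the main theorem of Looijenga and Stavrou,
as stated in their abstract and in \cite[Cor.~3.2]{LS}.

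\begin{theorem}\label{thm:main}
Let $X$ be a closed connected oriented surface, $P\subset X$ a nonempty finite
set and $U=X\ssm P$. For all $n$ and $k$, an orientation preserving
homeomorphism of $U$ that acts trivially on $\pi_U/\pi_U^{(k+1)}$ acts
trivially on $H^k(\conf_n(U);\ZZ)$.
\end{theorem}

The proof occupies \S\S\ref{sec:reduction}--\ref{sec:onecell} and
\S\ref{sec:surface}. The other results announced in the abstract of \cite{LS}
follow with little extra work, and we include them as
Theorem~\ref{thm:lowest} and Proposition~\ref{prop:example}.

In \cite{LS}, Theorem \ref{thm:main} is derived from an assertion about every
complex with one $2$-cell and every self-homotopy equivalence
\cite[Thm.~1.6]{LS}. That assertion is false without a condition on the
$2$-cell (Remark~\ref{rem:false}), and Proposition~\ref{prop:onecell} takes
its place here. There is also a variant for maps that fix $\zeta$
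\cite[Cor.~2.9]{LS}. It differs from Proposition~\ref{prop:onecell} in
requiring triviality only on the truncated group ring of $F/R$, and we do not
prove it for an arbitrary word $\zeta$.

\subsection*{Related work}
The group $T(F)$ and its basis of cells are due to Moriyama \cite{Mor}.
Bianchi, Miller and Wilson \cite{BMW} proved the analogue of
Theorem~\ref{thm:main} for a surface with one boundary circle, with the
Johnson filtration defined by the free group. From them and from \cite{LS} we
take the idea of making a map act as the identity on a single chain group.
Both papers obtain their chain complex from a Fox--Neuwirth stratification and
then make the mapping class cellular. The argument of \cite{LS} goes on to
identify the complex with a bar construction on a shuffle algebra, and invokes
theorems of Beilinson and Labute. None of this is needed below, and the proof
of Theorem~\ref{thm:main} never evaluates a differential. With rational
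coefficients, Dupont and Hain \cite{DH} bound the action by Hodge theory, and
Stavrou \cite{St} studies its kernel.

Our tools have their own history. Applying a functor termwise to a simplicial
resolution is the method of Dold and Puppe \cite{DP}; Berest, Ramadoss and
Yeung \cite{BRY} use it for functors on free groups. Configurations on wedges
of circles are treated as polynomial functors by Gadish and Hainaut \cite{GH},
building on Powell and Vespa \cite{PV}. Lemma~\ref{lem:count} is a relative
form of the known link between polynomial functors and powers of the
augmentation ideal \cite{HPV}. Lemma~\ref{lem:relations} is in essence due to
Labute \cite{Lab}; for the surface relation it has a short direct proof, which
we give.

\subsubsection*{Notational conventions}
Coefficients are integral. We write $(x,y)=xyx^{-1}y^{-1}$, and $(A,B)$ for
the subgroup generated by these commutators with $x\in A$, $y\in B$. The lower
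central series is $G^{(1)}=G$, $G^{(j+1)}=(G^{(j)},G)$, and
$I_G\subset\ZZ G$ is the augmentation ideal. The identity
\begin{equation}\label{eq:comm}
(x,y)-1=\big((x-1)(y-1)-(y-1)(x-1)\big)x^{-1}y^{-1}
\end{equation}
shows that $G^{(j)}\subset 1+I_G^j$. The free group on $e_1,\dots,e_q$ is
denoted $\la e_1,\dots,e_q\ra$.

\section{Basic properties of the functor $T$}

\subsection{Reduction to free groups}\label{sec:reduction}
For a simplicial group $G_\bullet$, the nerves of the groups $G_q$ form a
pointed bisimplicial set $(p,q)\mapsto G_q^{\,p}$. We write $BG_\bullet$ for
the realization of its diagonal.

\begin{lemma}\label{lem:reduction}
Suppose that each $G_q$ is free, and let $Y=BG_\bullet$. Then
$H_{n+q}(Y^n,D_n(Y))$ is, naturally in $G_\bullet$, the $q$th homology group
of the normalized complex
\[
\textstyle C_q:=T(G_q)\big/\sum_i T(s_i)T(G_{q-1}),\qquad
d=\sum_i(-1)^iT(d_i).
\]
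In particular it vanishes for $q<0$.
\end{lemma}
\begin{proof}
For a pointed set $S$ put $A(S):=\ZZ[S^n]/\ZZ[D_n(S)]$. Applied termwise to a
pointed simplicial set $K$, the functor $A$ yields the chain complex of the
pair $(K^n,D_n(K))$. By the Eilenberg--Zilber theorem \cite[2.9]{DP}, the
diagonal of the bisimplicial abelian group $A(G_q^{\,p})$ has the same
homology as its total complex. For fixed $q$, the homology in the
$p$-direction is $T(G_q)$ placed in degree $n$, by Example~\ref{ex:basic}. So
the spectral sequence of the double complex collapses, and the lemma follows.
\end{proof}

\subsection{A pigeonhole argument}
Let $F'$ and $G$ be free groups, with $F'$ of finite rank. Fix a homomorphism
$u\colon F'\to G$ and a basis element $z$ of $F'$. For $g\in G$, let $u_g$
send $z$ to $g$ and agree with $u$ on the rest of the basis. Extend
$g\mapsto T(u_g)$ to an additive map
\[
\theta\colon \ZZ G\to\Hom(T(F'),T(G)).
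\]
Given $g_0,\dots,g_m,x_1,\dots,x_m\in G$, we adjoin $m$ new circles and
define
\[
F'\xrightarrow{\ \tilde u\ }G*\la t_1,\dots,t_m\ra\xrightarrow{\ v\ }G.
\]
Here $\tilde u(z)=g_0t_1g_1\cdots t_mg_m$ and $\tilde u=u$ on the rest of the
basis, while $v$ is the identity on $G$ and $v(t_j)=x_j$. Inserting $p_{t_j}$
between $\tilde u$ and $v$ replaces $x_j$ by $1$. Multiplying out both sides
therefore gives
\begin{equation}\label{eq:theta}
\theta\big(g_0(x_1-1)g_1\cdots(x_m-1)g_m\big)=T(v)\circ\Pi\circ T(\tilde u),
\end{equation}
where $\Pi:=\prod_j(1-T(p_{t_j}))$. By Example~\ref{ex:basic}, $\Pi$ is the
projection onto the span of the cells that have a point on every $t_j$.

\begin{lemma}\label{lem:count}
Let $n=k+q$ with $k,q\ge 0$, and let $G=F*\la e_1,\dots,e_q\ra$ with $F$ free.
Let $J\subset \ZZ G$ be the two-sided ideal generated by $I_F$, and let
$V\subset T(G)$ be spanned by the cells that leave some $e_i$ empty. Then the
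maps in $\theta(J^{k+1})$ take values in $V$. Consequently, if
$u,u'\colon F'\to G$ agree modulo $J^{k+1}$ on a basis, then
$T(u)\equiv T(u')$ modulo $V$.
\end{lemma}
\begin{proof}
The ideal $J^{k+1}$ is spanned by the products in \eqref{eq:theta} with
$m=k+1$ and all $x_j\in F$. There are $n+1$ circles
$t_1,\dots,t_{k+1},e_1,\dots,e_q$ and only $n$ points. So a cell with a point
on every $t_j$ leaves some $e_i$ empty (if $q=0$ there is no such cell). As
$v$ sends every basis element other than $e_i$ to a word without $e_i$, the
image of this cell under $T(v)$ lies in $V$. For the last assertion, pass from
$u$ to $u'$ one basis element at a time.
\end{proof}

\subsection{The case of one $2$-cell}\label{sec:onecell}
Let $U^*$ be obtained from $W$ by attaching a $2$-cell along $\zeta\in F$.
Starting from the constant simplicial group $F$, freely adjoin a $1$-simplex
$e$ with $d_0e=\zeta$ and $d_1e=1$. The result $G_\bullet$ has
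\[
G_q=F*\la e_1,\dots,e_q\ra,
\]
where $e_i$ is the degeneracy of $e$ along the monotone surjection
$\{0,\dots,q\}\to\{0,1\}$ that jumps between $i-1$ and $i$. The map $s_{i-1}$
identifies $G_{q-1}$ with the subgroup of words without $e_i$. Hence
$C_q=T(G_q)/V$, with $V$ as in Lemma~\ref{lem:count}.

The nerve of $G_q$ contains the wedge of the nerves of
$F,\la e_1\ra,\dots,\la e_q\ra$, and the inclusion is a homotopy equivalence.
These wedges form a bisimplicial subset whose diagonal is the reduced mapping
cone of $\zeta\colon B\ZZ\to BF$. A termwise equivalence of bisimplicial sets
is an equivalence on diagonals \cite[Ch.~IV]{GJ}. So we have a pointed
homotopy equivalence $BG_\bullet\simeq U^*$ extending $BF\simeq W$.

\begin{proof}[Proof of Proposition \ref{prop:onecell}]
Let $E_0=\ker(d_1)$ be the normal closure of $e$ in $G_1=F*\la e\ra$, and put
$E_{j+1}:=(E_j,F)\subset E_0$. Then $d_0(E_j)=R_j$, and $E_j\subset 1+J^j$ by
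\eqref{eq:comm} and induction. By hypothesis we can choose
$\omega\in eE_{k+1}$ with $d_0\omega=\psi(\zeta)$. Since $d_1\omega=1$, there
is an endomorphism $\Psi$ of $G_\bullet$ that extends $\psi$ and sends $e$ to
$\omega$. The extension we want is $B\Psi$.

By Lemma~\ref{lem:reduction} we may assume that $q:=n-k\ge 0$. In $\ZZ G_q$ we
have $\Psi(x)\equiv x$ for $x\in F$ and $\Psi(e_i)\equiv e_i$, both modulo
$J^{k+1}$. By Lemma~\ref{lem:count}, $\Psi$ is the identity on $C_q$. So it is
the identity on $H_q(C_\bullet)=H^{cl}_{2n-k}(\conf_n(U))$.
\end{proof}

\begin{remark}\label{rem:false}
Some condition on the $2$-cell is necessary. A reflection of $U=\RR^2$ is
trivial on $\pi_U$ and is $-1$ on $H_2^{cl}(U)$. Nor is it enough to preserve
the orientation of the cell. Take $F=\la x\ra$, $\zeta=1$, $\psi=\mathrm{id}$,
$\omega=xex^{-1}$ and $n=2$. Every element of $C_1$ is a cycle, and boundaries
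involve no cell with a point on $x$. But $\Psi$ sends the cell with both
points on $e$, in increasing order, to a chain in which the cell `first point
on $x$, second on $e$' has coefficient $\pm1$. So this self-equivalence of
$S^1\vee S^2$ is trivial on $\pi_U$ and on homology, but not on
$H_3^{cl}(\conf_2(U))$.
\end{remark}

\subsection{The lowest degree}
This subsection is not used in the proof of Theorem~\ref{thm:main}. We allow
$U^*$ to have any dimension. Let $F$ be the fundamental group of its
$1$-skeleton $W$, and let its $2$-cells be attached along
$\zeta_1,\dots,\zeta_r$. The following results are from \cite[\S\S1--2]{LS}.

\begin{theorem}\label{thm:lowest}
We have $H_i^{cl}(\conf_n(U))=0$ for $i<n$. The group $H_n^{cl}(\conf_n(U))$
is the quotient of $T(F)$ by the images, under $e_j\mapsto\zeta_j$, of those
cells of $T(F*\la e_1,\dots,e_r\ra)$ that have a point on some $e_j$. It
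depends only on $\pi_U$, and a pointed self-map of $U^*$ that is trivial on
$\ZZ\pi_U/I_{\pi_U}^{n+1}$ acts trivially on it.
\end{theorem}
\begin{proof}
Kan \cite{Kan} showed that a CW complex with one vertex is homotopy equivalent
to some $BG_\bullet$, where $G_\bullet$ is built by freely adjoining one
$q$-simplex for each $(q+1)$-cell. Here $G_0=F$ and
$G_1=F*\la e_1,\dots,e_r\ra$, with $d_0e_j=\zeta_j$ and $d_1e_j=1$. So
Lemma~\ref{lem:reduction} gives the vanishing, and identifies $H_n^{cl}$ with
the cokernel of $T(d_0)-T(d_1)$. This is the stated quotient. It is unchanged
when cells of dimension $\ge3$ are attached, so we may replace $U^*$ by
$B\pi_U$.

For $u\colon F\to F$, the composite of $T(u)$ with the surjection
$T(F)\to H_n^{cl}$ is induced by a map $W\to U^*$. It therefore depends only
on the resulting homomorphism $F\to\pi_U$. So $\theta$, followed by this
surjection, factors through $\ZZ\pi_U$. By Lemma~\ref{lem:count} with $q=0$ it
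factors through $\ZZ\pi_U/I_{\pi_U}^{n+1}$. Now lift the given self-map to
$F$, and change the lift into the identity one basis element at a time.
\end{proof}

\section{The case of a surface}\label{sec:surface}
In the first two subsections, $F$ is free on
$\alpha_{\pm1},\dots,\alpha_{\pm g}$ with $g\ge1$, and
\[
\zeta=(\alpha_1,\alpha_{-1})\cdots(\alpha_g,\alpha_{-g}).
\]

\subsection{The filtration of the relation subgroup}
We use two standard facts \cite[Ch.~II, \S5 and \S2.9]{Bou}. First,
$L:=\bigoplus_j F^{(j)}/F^{(j+1)}$ is the free Lie ring on the classes $a_i$
of the $\alpha_i$. Second (elimination), if $a$ is one of these generators,
then $L=\ZZ a\oplus L'$, where the ideal $L'$ is the free Lie ring on the
elements $\ad_a^i(y)$, with $i\ge0$ and $y\ne a$ a generator.

\begin{lemma}\label{lem:relations}
For all $j\ge 0$ we have $R\cap F^{(j+2)}=R_j$.
\end{lemma}
\begin{proof}
Put $M:=\bigoplus_j R_j/R_{j+1}$. The inclusions $R_j\subset F^{(j+2)}$ induce
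a map $\p\colon M\to L$. It suffices to show that $\p$ is injective, for then
$R_j\cap F^{(j+3)}=R_{j+1}$ and the lemma follows by induction on $j$. We
construct a left inverse.

The usual commutator identities give $(F^{(i)},R_j)\subset R_{i+j}$, and make
$M$ a Lie ring on which $L$ acts by derivations. The map $\p$ is $L$-linear
and $[w,w']=\p(w)\cdot w'$. As an $L$-module, $M$ is generated by the class
$\bar\zeta$ of $\zeta$, and $\p\bar\zeta=\mu:=\sum_{i=1}^g[a_i,a_{-i}]$.

Eliminate $a:=a_1$. Write $b:=a_{-1}$, and let $y$ range over the generators
other than $a$ and $b$. Then $\ad_a^i(\mu)-\ad_a^{i+1}(b)$ is a Lie polynomial
in the elements $\ad_a^l(y)$. So $L'$ is also free on $b$, the $\ad_a^i(y)$
and the $\ad_a^i(\mu)$. Define a Lie homomorphism $s\colon L'\to M\rtimes L$
by
\[
s(b)=b\in L,\qquad s(\ad_a^i y)=\ad_a^i y\in L,\qquad
s(\ad_a^i\mu)=a^i\cdot\bar\zeta\in M.
\]
For each of these free generators $z$ and each $w\in M$ we have
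$[s(z),w]=z\cdot w$. So if $s\p w=w$, then
\[
s\p(z\cdot w)=[s(z),s\p w]=z\cdot w.
\]
Thus the elements fixed by $s\p$ form an $L'$-submodule of $M$. It contains
all $a^i\cdot\bar\zeta$. These generate $M$ over $L'$, because $L'$ is an
ideal and $L=\ZZ a\oplus L'$. Hence $s\p=\mathrm{id}$.
\end{proof}

\subsection{Lifting to the free group}

\begin{lemma}\label{lem:lift}
Let $k\ge1$, and let $\varphi$ be an endomorphism of $\pi=F/R$ that is trivial
on $\pi/\pi^{(k+1)}$. Then $\varphi$ lifts to an endomorphism $\psi$ of $F$
that is trivial on $F/F^{(k+1)}$ and satisfies $\psi(\zeta)\in\zeta R_{k+1}$.
\end{lemma}
\begin{proof}
Choose a lift with $\psi(\alpha_i)\in\alpha_iF^{(k+1)}$ for all $i$. Being a
lift, it sends $\zeta$ into $R$. As $F^{(k+1)}$ is central modulo $F^{(k+2)}$,
it fixes $\zeta$ modulo $F^{(k+2)}$. So $\psi(\zeta)\in\zeta R_k$ by
Lemma~\ref{lem:relations}.

To gain one more step, replace each $\psi(\alpha_i)$ by $\psi(\alpha_i)r_i$
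with $r_i\in R_{k-1}$. Since $R_{k-1}\subset R\cap F^{(k+1)}$, the result is
still a lift of $\varphi$ and is still trivial on $F/F^{(k+1)}$. Modulo
$R_{k+1}$, the subgroup $R_k$ is central and $R_{k-1}$ commutes with
$F^{(2)}$. The replacement therefore multiplies $\psi(\zeta)$ by
\[
\textstyle\prod_{i=1}^g(\alpha_i,r_{-i})(r_i,\alpha_{-i})\pmod{R_{k+1}}.
\]
The commutator map $F/F^{(2)}\times R_{k-1}/R_k\to R_k/R_{k+1}$ is bilinear
and its values generate the target. So every element of $R_k/R_{k+1}$ has the
displayed form, and a suitable choice of the $r_i$ puts $\psi(\zeta)$ in
$\zeta R_{k+1}$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\conf_n(U)$ is connected, we may assume that $k\ge1$. Let $f$ be the
homeomorphism, extended to $X$. By Poincar\'e duality we must show that $f$ is
trivial on $H^{cl}_{2n-k}(\conf_n(U))$. It is trivial on $H_1(U^*)=H_1(X,P)$,
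which surjects onto $\tilde H_0(P)$. So it fixes each point of
$P=\{p_0,\dots,p_l\}$.

If $X$ is a sphere, we can deform $f$ relative to $P$ until it is the identity
on an arc through $P$. Having degree one, it is then homotopic to the identity
relative to that arc, and we are done.

Now let $X$ have genus $g\ge1$. Then $U^*=X/P$ is homotopy equivalent to the
wedge of $X$ and $l$ circles $\beta_1,\dots,\beta_l$. This is an aspherical
complex with one $2$-cell, attached along $\zeta$, and its $1$-skeleton has
fundamental group $\tilde F=F*\la\beta_1,\dots,\beta_l\ra$. The subgroup
$\pi=\pi_1(X,p_0)$ of $\pi_U$ is preserved by $f$ and is a retract, so $f$ is
trivial on $\pi/\pi^{(k+1)}$. Lift $f_*|_\pi$ to an endomorphism $\psi$ of $F$
by Lemma~\ref{lem:lift}. Extend $\psi$ to $\tilde F$ by choosing lifts
$\psi(\beta_j)\in\beta_j\tilde F^{(k+1)}$ of the elements $f_*(\beta_j)$.

By \eqref{eq:comm}, $\psi$ satisfies the hypotheses of
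Proposition~\ref{prop:onecell}. We obtain a pointed self-map of $U^*$ that
induces $f_*$ on $\pi_U$ and is trivial on $H^{cl}_{2n-k}(\conf_n(U))$. As
$U^*$ is aspherical, this map is homotopic to $f$ relative to $*$.
\end{proof}

\section{Comparison of the kernel with the Johnson group}
The converse of Theorem~\ref{thm:main} fails. The example below and the reason
it works are essentially those of \cite[\S4]{LS}; see \cite{St} for much more.
We only point out that it can be read off from \eqref{eq:theta}.

\begin{proposition}\label{prop:example}
Let $U=X\ssm\{*\}$ have genus $g\ge2$, and let $n\ge5$. Then some mapping
class of $U$ is trivial on $H^n(\conf_n(U))$ but not on
$\pi_U/\pi_U^{(n+1)}$.
\end{proposition}
\begin{proof}
We keep the notation of \S\ref{sec:surface} and put $H=H_1(X)$. The Magnus
expansion \cite[Ch.~II, \S5]{Bou} identifies $\bigoplus_j I_F^j/I_F^{j+1}$
with the tensor algebra of $H$, and $\gamma\mapsto\gamma-1$ embeds $L$ in it.
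Let $N$ be the smallest two-sided ideal that contains $\mu$ and is stable
under permutations of tensor factors. Expanding the brackets shows that $N$
contains
\[
\textstyle\lambda:=\sum_{i=1}^g\big[[a_1,a_i],[a_1,a_{-i}]\big].
\]
Choose $\gamma\in F^{(n-1)}$ with class $\ad_{a_1}^{n-5}(\lambda)$.
Conjugation by $\gamma$ on $\pi_U$ is induced by a point pushing mapping
class. For every $z\in F$, the difference $\gamma z\gamma^{-1}-z$ lies in
$I_F^n$ and its class lies in $N$.

By Lemma~\ref{lem:count}, $\theta$ is defined on
$I_F^n/I_F^{n+1}=H^{\otimes n}$. Apply \eqref{eq:theta} with $F'=G=F$, $m=n$
and all $g_j=1$. The cells that survive $\Pi$ are the products of the circles
$t_1,\dots,t_n$ in some order, and $\tilde u$ does not depend on the $x_j$. So
for fixed $\xi\in T(F)$, the map $\tau\mapsto\theta(\tau)\xi$ on
$H^{\otimes n}$ is an integral combination of permutations, followed by the
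cross product. The cross product $H^{\otimes n}\to H_n(X^n,D_n(X))$ vanishes
on $N\cap H^{\otimes n}$, because $\pm\mu$ is the class of the diagonal in
$H_2(X^2,X\vee X)$. Changing one basis element at a time, we see that our
mapping class is trivial on the quotient
$H_n^{cl}(\conf_n(U))\cong H^n(\conf_n(U))$ of $T(F)$.

Suppose that it were trivial on $\pi_U/\pi_U^{(n+1)}$. Then
$(\alpha_1,\gamma)\in R_{n-2}F^{(n+1)}$ by Lemma~\ref{lem:relations}, so its
class $\ad_{a_1}^{n-4}(\lambda)$ lies in the two-sided ideal generated by
$\mu$. Every monomial occurring in an element of that ideal has two adjacent
letters with opposite indices. But the monomial $a_2a_1a_1a_{-2}a_1^{n-4}$
occurs in $\ad_{a_1}^{n-4}(\lambda)$ with coefficient $\pm1$, a contradiction.
\end{proof}

\end{document}
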